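# Two comparisons per voter suffice: a proof by differentiating a Gaussian integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ge, Halpern, Kehne and Vorobeychik proved that two pairwise comparisons per voter determine a distribution of linear preferences in $\mathbb R^d$. They also proved that its $k$th moment tensor can be estimated from $O(k(d+1)^{3k+2}\varepsilon^{-2}\log(d/\delta))$ voters. Their proof uses spherical harmonics and matrix concentration. We prove both statements in about a page, by differentiating two Gaussian integrals and applying Chebyshev's inequality. The proof needs no regularity assumption and gives a better bound. One further paragraph makes the bound linear in $d$ and polynomial in $k$.

## 1. Introduction

### The model

Let $d\ge2$ and let $S$ be the unit sphere of $\mathbb R^d$. A voter has a type $\theta\in S$, drawn from an unknown Borel probability measure $\Theta$. The voter answers a comparison query $q\in S$ with $\operatorname{sgn}\langle\theta,q\rangle$, where $\operatorname{sgn}0=1$. The two-query response function is
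$$Q_2(q,q')=\Theta\{\theta:\langle\theta,q\rangle\ge0,\ \langle\theta,q'\rangle\ge0\}.$$
A *record* $(q,q',s,s')$ consists of two independent uniform queries and the two answers of one independently drawn voter.

We regard a tensor of order $k$ as a multilinear form $A(u)$ in $u=(u_1,\dots,u_k)$. The $k$th moment tensor is
$$M_k(u)=\mathbb E\prod_{i=1}^k\langle\theta,u_i\rangle .$$
The spectral norm $\|A\|$ is the maximum of $|A(u)|$ over tuples of unit vectors. By Cauchy–Schwarz it is at most $\|A\|_F$, the Euclidean norm of the $d^k$ entries of $A$. Throughout, $k\ge1$ and $\varepsilon,\delta\in(0,1)$.

### Previous results

The main theorem of Ge, Halpern, Kehne and Vorobeychik is Theorem 1.4 of [1], made precise there in Theorems 3.8 and 4.6. For absolutely continuous $\Theta$, it says that $Q_2$ determines $\Theta$, and that
$$O\!\left(\frac{k(d+1)^{3k+2}}{\varepsilon^2}\log\frac d\delta\right)\tag{$*$}$$
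independent records suffice to estimate $M_k$ within $\varepsilon$ in spectral norm with probability at least $1-\delta$. Their proof uses:

- the decomposition of polynomials into spherical harmonics;
- the Funk–Hecke theorem;
- the explicit eigenvalues of the hemispherical transform;
- a sup-norm bound for harmonic projections, with the dimension formula for harmonic spaces;
- tensor flattening and the matrix Bernstein inequality.

The identifiability half also follows from a theorem of Lyons [2, Theorem 1.3], applied to two opposite hemispheres. It says that a finite measure on an open hemisphere $H$ is determined by its values on the intersections of $H$ with open hemispheres. Lyons proves this by central projection and the Cramér–Wold theorem. See [3] for an earlier identification result on a hemisphere. This route is short, but it gives no estimator or sample bound, so it removes nothing from the list above. The proof in [1] is the only one I know of the whole theorem.

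### What is new

We give an elementary proof of the following form of the theorem.

**Theorem 1.** *Let $\Theta$ be any Borel probability measure on $S$.*

*(a) $Q_2$ determines $\Theta$.*

*(b) There is an estimator $\widehat M_k$ that uses*
$$T=\left\lceil\frac{40k^2d^k}{\varepsilon^2}\right\rceil\left\lceil\log_2\frac{d^k}{\delta}\right\rceil$$
*independent records and satisfies $\|\widehat M_k-M_k\|\le\|\widehat M_k-M_k\|_F\le\varepsilon$ with probability at least $1-\delta$.*

This implies $(*)$, because $T\le82k^3d^k\varepsilon^{-2}\log_2(d/\delta)$ and $k^2\le(d+1)^{2k}$.

The whole proof is in Section 2. It uses none of the tools listed above, nor the Cramér–Wold theorem. Beyond calculus and elementary probability, it needs only the fact, also used in [1], that moments determine a compactly supported measure.

Both parts come from one unbiased statistic whose variance bound does not depend on $d$. That statistic also gives a stronger result.

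**Theorem 2.** *For spectral-norm error at most $\varepsilon$ with probability at least $1-\delta$, it suffices to use*
$$\left\lceil\frac{640k^2}{\varepsilon^2}\right\rceil\left\lceil dk\log_2(4k+1)+\log_2\frac1\delta\right\rceil$$
*independent records.*

This improves even the bound $O((2\pi)^k k\,d^{\lceil k/2\rceil}\varepsilon^{-2}\log(d/\delta))$ obtained in [1, Theorem 4.3] with $k$ queries per voter.

**Credit for the ingredients.** Writing an even monomial as a product of two odd ones, one per query, is the idea of [1]. Extracting moment tensors by correlating labels with derivatives of the Gaussian density, that is, with Hermite polynomials, is a known method for learning mixtures of linear classifiers [4, 5]. The median of means and its use in many directions at once are standard [6], as is the net argument for tensor norms [7]. Our observation is that comparisons ignore the length of a query, so the Gaussian method applies to the records of [1] and replaces all the analysis on the sphere.

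## 2. Proof of Theorem 1

**Lemma 3.** *For every tuple $u=(u_1,\dots,u_k)$ of unit vectors there is a function $X_u$ of one record, not depending on $\Theta$, such that*
$$\mathbb EX_u=M_k(u)\qquad\text{and}\qquad\mathbb EX_u^2\le\tfrac52k^2 .$$

*Proof.* Multiply $q$ and $q'$ by independent random lengths, each distributed as the length of a standard Gaussian vector in $\mathbb R^d$. This gives independent standard Gaussian vectors $g,g'$, independent of $\theta$. The answers are unchanged: $s=\operatorname{sgn}\langle\theta,g\rangle$ and $s'=\operatorname{sgn}\langle\theta,g'\rangle$.

**Step 1: two Gaussian integrals.** For $v\in\mathbb R^d$, the density of $g+v$ relative to that of $g$ is
$$L_v(x)=e^{\langle v,x\rangle-|v|^2/2}.$$
Given $\theta$, the variable $Z=\langle\theta,g\rangle$ is standard normal. Hence
$$\mathbb E[sL_v(g)\mid\theta]=F(\langle\theta,v\rangle),\qquad\text{where}\quad F(t)=\mathbb E\operatorname{sgn}(Z+t)=\sqrt{\tfrac2\pi}\int_0^te^{-x^2/2}\,dx.\tag1$$
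Since $L_vL_w=e^{\langle v,w\rangle}L_{v+w}$, we also have
$$\mathbb E[L_v(g)L_w(g)]=e^{\langle v,w\rangle}.\tag2$$

**Step 2: differentiate.** Let $H_u(x)$ be the derivative of $L_v(x)$ in $v$, taken once along each of $u_1,\dots,u_k$, at $v=0$. It is a polynomial in $x$. Apply this derivative to (1) in $v$, and to (2) in both $v$ and $w$. We may differentiate under the expectations, because for $|v|,|w|\le1$ each derivative of the integrands is bounded by $e^{2|g|}$ times a polynomial in $|g|$. We obtain
$$\mathbb E[sH_u(g)\mid\theta]=F^{(k)}(0)\prod_{i=1}^k\langle\theta,u_i\rangle,
\qquad
\mathbb E\big[H_u(g)^2\big]=\sum_{\sigma}\prod_{i=1}^k\langle u_i,u_{\sigma(i)}\rangle\le k!,\tag3$$
where $\sigma$ runs over the permutations of $\{1,\dots,k\}$.

**Step 3: odd $k$.** Let $k=2j+1$. The Taylor series of $e^{-t^2/2}$ gives
$$F^{(k)}(0)=(-1)^j\sqrt{\tfrac2\pi}\;\frac{(2j)!}{2^jj!}\ne0 .$$
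Put $Y_u=sH_u(g)/F^{(k)}(0)$. By (3),
$$\mathbb E[Y_u\mid\theta]=\prod_{i=1}^k\langle\theta,u_i\rangle,
\qquad
\mathbb E[Y_u^2\mid\theta]\le\frac{k!}{F^{(k)}(0)^2}=\frac\pi2\,k\,\frac{4^j}{\binom{2j}{j}}\le\frac\pi2k^2 .$$
The last inequality holds because $\binom{2j}{j}$ is the largest of $k$ binomial coefficients with sum $4^j$.

**Step 4: even $k$.** Apply Step 3 to $(u_1,\dots,u_{k-1})$ using $(g,s)$, and to $(u_k)$ using $(g',s')$. Let $Y_u$ be the product of the two statistics. They are independent given $\theta$. So again $\mathbb E[Y_u\mid\theta]=\prod_i\langle\theta,u_i\rangle$, and $\mathbb E[Y_u^2\mid\theta]\le(\pi/2)^2(k-1)^2$.

For either parity, $\mathbb EY_u=M_k(u)$ and $\mathbb EY_u^2\le\frac52k^2$. Let $X_u$ be the average of $Y_u$ over the two random lengths, with the record held fixed. Averaging preserves the mean and does not increase the second moment. ∎

**Proof of Theorem 1(a).** The numbers $Q_2(q,q)$, $Q_2(q',q')$ and $Q_2(q,q')$ determine the joint law of the answers to $q,q'$. So $Q_2$ determines the law of a record, and by Lemma 3 it determines every $M_k$. Polynomials are dense in $C(S)$ by the Stone–Weierstrass theorem, so the moments determine $\Theta$. ∎

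For part (b) we use the median of means.

**Lemma 4.** *Let $U$ be a finite nonempty set of $k$-tuples of unit vectors, and let $\eta>0$. From $\lceil40k^2/\eta^2\rceil\,\lceil\log_2(|U|/\delta)\rceil$ independent records one can obtain numbers $m_u$ such that, with probability at least $1-\delta$, we have $|m_u-M_k(u)|\le\eta$ for all $u\in U$.*

*Proof.* Split the records into $b=\lceil\log_2(|U|/\delta)\rceil$ blocks of equal size. Let $m_u$ be a median of the $b$ block averages of $X_u$. By Lemma 3 and Chebyshev's inequality, each average misses $M_k(u)$ by more than $\eta$ with probability at most $1/16$. If the median misses, then at least $b/2$ of these independent averages miss. This has probability at most $2^b16^{-b/2}=2^{-b}\le\delta/|U|$. Sum over $u\in U$. ∎

**Proof of Theorem 1(b).** Apply Lemma 4 to the $d^k$ tuples of coordinate vectors, with $\eta=\varepsilon d^{-k/2}$. Let $\widehat M_k$ have entries $m_u$. With probability at least $1-\delta$, we have $\|\widehat M_k-M_k\|_F^2\le d^k\eta^2=\varepsilon^2$. ∎

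This completes the proof of the main theorem. The remaining sections contain additional results.

## 3. Proof of Theorem 2

Let $N\subset S$ be a maximal set of points at pairwise distances greater than $1/(2k)$. The balls of radius $1/(4k)$ about these points are disjoint and lie in a ball of radius $1+1/(4k)$. Hence $|N|\le(4k+1)^d$.

By maximality, every unit vector is within $1/(2k)$ of $N$. Replacing the $k$ unit arguments of a tensor $A$, one at a time, by nearest points of $N$ changes its value by at most $\|A\|/2$ in total. Therefore
$$\|A\|\le2\max_{u\in N^k}|A(u)|.\tag4$$

Apply Lemma 4 with $U=N^k$ and $\eta=\varepsilon/4$. Let $\widehat M_k$ be the tensor of least Frobenius norm that satisfies
$$|\widehat M_k(u)-m_u|\le\eta\quad\text{for all }u\in U,$$
or zero if there is none. With probability at least $1-\delta$, the true tensor $M_k$ satisfies these constraints. In that case $|\widehat M_k(u)-M_k(u)|\le2\eta$ on $U$, and (4) gives $\|\widehat M_k-M_k\|\le4\eta=\varepsilon$. ∎

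Theorem 2 bounds the number of voters only. Its estimator involves exponentially many linear constraints, and we make no claim about running time. For odd $k$, the estimators of both theorems use just one query per voter.

## 4. Other kinds of answers

### Graded answers

A companion result [1, Theorem 3.9] says that for almost every threshold $\tau\in(0,1)$, the function
$$G_\tau(q)=\Theta\{\theta:\langle\theta,q\rangle\ge\tau\},\qquad q\in S,$$
determines $\Theta$. Uniqueness theorems for spherical caps go back to Ungar [8] and Schneider [9]. This result also has a short proof without spherical harmonics.

**Proposition 5.** *For all but countably many $\tau\in(0,1)$, the map $\Theta\mapsto G_\tau$ is injective.*

*Proof.* Given $\theta$, write a uniform query as $q=t\theta+\sqrt{1-t^2}\,w$. Here $t$ has density $\rho(t)\propto(1-t^2)^{(d-3)/2}$, and $w$ is an independent uniform unit vector in $\theta^\perp$. Let $W$ be one coordinate of a uniform unit vector in $\mathbb R^{d-1}$. For $u\in S$ and $x=\langle\theta,u\rangle$, the variable $\langle w,u\rangle$ has the law of $\sqrt{1-x^2}\,W$.

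For a polynomial $p$ in one variable of degree at most $k$, define
$$(B_tp)(x)=\mathbb E\,p\Big(tx+\sqrt{(1-t^2)(1-x^2)}\;W\Big).$$
Odd powers of $W$ have mean zero, so this is a polynomial in $t$ and $x$, of degree at most $k$ in $x$. Thus $B_t$ is a square matrix of size $k+1$ whose entries are polynomials in $t$, and $B_1=I$. Put $A_\tau=\int_\tau^1B_t\,\rho(t)\,dt$. By Fubini's theorem,
$$\mathbb E_q\big[G_\tau(q)\,p(\langle q,u\rangle)\big]=\mathbb E_\theta\big[(A_\tau p)(\langle\theta,u\rangle)\big].\tag5$$

The function $\det A_\tau$ is real-analytic on $(0,1)$. It is nonzero near $1$, because $A_\tau/\int_\tau^1\rho\to I$ as $\tau\to1$. So it has at most countably many zeros. Discard these zeros for every $k$.

For any remaining $\tau$ and any $k$, choose $p$ with $(A_\tau p)(x)=x^k$. By (5) and homogeneity, $G_\tau$ determines the polynomial $u\mapsto\mathbb E\langle\theta,u\rangle^k$. Its coefficients give $M_k$, and the moments determine $\Theta$. ∎

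### Noisy answers

Suppose a voter answers $+1$ to a query $x$ with probability $\psi(\langle\theta,x\rangle)$, where $\psi(t)+\psi(-t)=1$, and the answers are independent given $\theta$. Appendix D of [1] asserts two-query identifiability in this model. Some further hypothesis is needed: if the queries are unit vectors and $\psi$ is affine on $[-1,1]$, the response probabilities depend only on $M_1$ and $M_2$. Our argument gives the following version, which covers Bradley–Terry noise when query lengths are unrestricted.

**Proposition 6.** *If $\psi$ is nondecreasing and nonconstant, then the joint response probabilities for pairs of queries in $\mathbb R^d$ determine $\Theta$.*

*Proof.* Ask the Gaussian queries $g,g'$ themselves, and put $h=2\psi-1$. Identities (1) and (3) hold with $F$ replaced by
$$F(t)=\mathbb E\,h(Z+t)=e^{-t^2/2}\,\mathbb E[h(Z)e^{tZ}].$$
This function is entire, odd and bounded on $\mathbb R$, and $F'(0)=\mathbb E[Zh(Z)]>0$. It is therefore not a polynomial, so $F^{(k)}(0)\ne0$ for infinitely many odd $k$. For each such $k$, the statistics $Y_u$ of Steps 3 and 4 identify $M_k$ and $M_{k+1}$. Since $|\theta|=1$, we have $M_\ell(u)=\sum_iM_{\ell+2}(u,e_i,e_i)$, where $e_1,\dots,e_d$ are the coordinate vectors. So all moments are identified, and hence so is $\Theta$. ∎
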